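\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sss}{\mathcal{S}}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\nil}{\mathsf{nil}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exas}[thm]{Examples}

\begin{document}

\title[Standard cut-elimination in canonical calculi]
{Standard cut-elimination in canonical calculi with $(n,k)$-ary quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avron and Zamansky proved that for canonical Gentzen-type calculi with
$(n,k)$-ary quantifiers, $k\in\{0,1\}$, the decidable criterion of coherence
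is equivalent to strong cut-elimination and to the existence of a strongly
characteristic two-valued non-deterministic matrix (2Nmatrix). They left open
when coherence also characterizes standard cut-elimination. We show that it
does so, for every $k$, in all calculi which have a non-monotone and a
non-affine classical connective; implication alone suffices. Among hypotheses
on the classical connectives this one is optimal. We then prove that in
general no effective criterion exists. For one fixed coherent propositional
calculus it is undecidable whether adding two canonical rules for an
$(n,1)$-ary quantifier preserves cut-elimination, and whether the result has
a characteristic 2Nmatrix. For $k=2$ even the existence of a strongly
characteristic 2Nmatrix is undecidable, and neither cut-elimination nor its
failure is recursively enumerable.
\end{abstract}

\maketitle

\section*{Introduction}

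A quantifier of arity $(n,k)$ forms one formula out of $n$ given ones and
binds $k$ variables in them. Connectives are the case $k=0$, while $\forall$
and $\exists$ have arity $(1,1)$. A Gentzen-type calculus is \emph{canonical}
if its axioms and structural rules are the standard ones, and each logical
rule introduces a single quantified formula, in an arbitrary context, from
instances of its immediate subformulas. Such calculi are a natural setting
for Gentzen's idea \cite{Gen} that introduction rules define the logical
constants, with cut-elimination as the test of a successful definition.

For $k=0$, Avron and Lev \cite{AL01,AL05} showed that this test is effective.
Cut-elimination is equivalent to a decidable condition called
\emph{coherence}, and to the existence of a characteristic two-valued
non-deterministic matrix (2Nmatrix). The same holds for a restricted kind of
unary quantifiers \cite{ZA06}. For general rules with $k\in\{0,1\}$, the main
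theorem of Avron and Zamansky \cite{AZ} relates coherence only to the
\emph{strong} forms of the two properties, which concern derivations from
assumptions. They gave an incoherent calculus which admits standard
cut-elimination, isolated a class of ``simple'' calculi in which this cannot
happen, and asked for the most general class of this kind.

The known extensions of their theorem also concern derivations from
assumptions. In \cite{AZ07,CSR} it is carried over to all $k$, with
generalized Nmatrices in place of Nmatrices, and \cite{ZA12} treats signed
calculi. Ciabattoni and Terui \cite{CT} characterize cut-elimination in the
presence of atomic assumptions for a wider class of systems. To our knowledge
the question about standard cut-elimination has remained open.

In this paper we determine how far the word ``strong'' can be removed from
the theorem of \cite{AZ}. We prove three results.
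\begin{enumerate}[(i)]
\item It can be removed for every calculus which has a non-monotone and a
non-affine classical connective, whatever its other rules are (Theorem
\ref{boolean}). No weaker supply of classical connectives suffices (Corollary
\ref{sharp}).
\item Without such a hypothesis, neither coherence nor any other decidable
condition characterizes standard cut-elimination, or the existence of a
characteristic 2Nmatrix. This holds already for $k\in\{0,1\}$, with one
quantifier over a fixed coherent propositional calculus (Theorem \ref{main}).
In particular the class asked for in \cite{AZ} is undecidable. This is our
main result.
\item For $k=2$ no decidable condition characterizes even the existence of a
strongly characteristic 2Nmatrix (Theorem \ref{binary}). That coherence does
not do so was known \cite{AZ,AZ07}.
\end{enumerate}

Three ideas are borrowed. The proof of (i) extends the way in which
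\cite{AL01,AZ} derive an atomic sequent from two clashing rules. The use of a
left and a right rule with the same premises comes from the counterexample in
\cite{AZ}. Finally, Caleiro, Filipe and Marcelino proved undecidability
results for finite-valued Nmatrices \cite{FCM,CFM}, and we take from that line
of work the use of non-deterministic choices to test whether two subformulas
coincide. Our setting has two further difficulties: there are only two truth
values, and a rule can be applied to arbitrary formulas in an arbitrary
context.

\section{Preliminaries}

A language $L$ has finitely many quantifiers, infinitely many constants, and
infinitely many predicate symbols of each arity. It may have function
symbols. A sequent is a pair of finite sets of formulas, and a \emph{clause}
is a sequent of atomic formulas. We write $0,1$ for the classical truth values
and $[m]$ for $\{1,\dots,m\}$. Formulas which differ only in the names of
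bound variables are identified.\footnote{In \cite{AZ} there is an
$\alpha$-axiom instead, and cut-elimination is required for sequents in which
no variable is both free and bound. This gives the same notion. Every sequent
has a representative of that kind, and a cut-free proof of it in our sense
becomes a literal one after its free variables are renamed away from the
bound variables of the end-sequent.}

\begin{defi}[\cite{AZ}]
A \emph{canonical rule} for an $(n,k)$-ary quantifier $\Q$ has the form
$\Theta/{\Ra\Q}$ or $\Theta/{\Q\Ra}$. Here $\Theta$ is a finite set of clauses
built from $k$-ary predicate symbols $p_1,\dots,p_n$, constants and variables.

To apply the rule, choose a formula $A=\Q\vec x(\psi_1,\dots,\psi_n)$ and a
\emph{context} $\Gamma\Ra\Delta$. Replace the constants of $\Theta$ by terms.
Replace its variables by distinct variables which occur neither in these
terms nor free in $\Gamma,\Delta,A$. Then replace each $p_i(\vec t\,)$ by
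$\psi_i\{\vec t/\vec x\}$ and add the context to each clause. The resulting
sequents are the premises. The conclusion is $\Gamma\Ra\Delta,A$ or
$A,\Gamma\Ra\Delta$ respectively.

A \emph{canonical calculus} consists of the axioms $A\Ra A$, weakening, cut,
and finitely many canonical rules. It is \emph{coherent} if for any two of
its rules $\Theta_1/{\Ra\Q}$ and $\Theta_2/{\Q\Ra}$, the set
$\Theta_1\cup\Theta_2$ is classically inconsistent once the constants and
variables of its two parts have been renamed apart.
\end{defi}

A calculus admits \emph{(standard) cut-elimination} if each provable sequent
has a cut-free proof. \emph{Strong cut-elimination} concerns derivations from
a set $\Sss$ of sequents closed under substitution, and requires that cuts on
formulas of $\Sss$ suffice.

We recall the semantics of \cite{AZ}. An \emph{Nmatrix} has a set $V$ of truth
values and a non-empty proper subset of designated ones. For each
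$(n,k)$-ary $\Q$ and each non-empty $E\subseteq V^n$ it specifies a non-empty
set $\tilde\Q[E]\subseteq V$. A \emph{2Nmatrix} has $V=\{0,1\}$ with $1$
designated. Given a $V$-valued structure, a \emph{legal valuation} assigns
values to the sentences with names for its elements. It agrees with the
structure on atoms and respects the exchange of closed terms with the same
denotation. It takes the value of $\Q\vec x(\psi_1,\dots,\psi_n)$ from
$\tilde\Q[E]$, where $E$ is the \emph{distribution} of $\psi_1,\dots,\psi_n$,
that is, the set of their tuples of values as $\vec x$ ranges over the domain.
Any choice of one element from each $\tilde\Q[E]$ determines a legal
valuation.

A sequent is valid under a valuation if each of its closed instances has a
non-designated formula on the left or a designated one on the right. A
calculus is \emph{sound} for an Nmatrix if the provable sequents are valid
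under all legal valuations. The Nmatrix is \emph{characteristic} if the
converse holds too. It is \emph{strongly characteristic} if derivability from
any $\Sss$ closed under substitution coincides with semantic consequence from
$\Sss$.

\begin{thm}[\cite{AZ,CSR}]\label{known}
A canonical calculus is coherent iff it admits strong cut-elimination. If
$k\in\{0,1\}$ for all its quantifiers, then it is coherent iff it has a
strongly characteristic 2Nmatrix.
\end{thm}

\begin{defi}
A calculus is \emph{atomically consistent} if it proves no sequent
$\Gamma\Ra\Delta$ in which $\Gamma$ and $\Delta$ are disjoint sets of atomic
sentences.
\end{defi}

\begin{lem}\label{atomic}
A canonical calculus which admits cut-elimination, or is sound for some
Nmatrix, is atomically consistent.
\end{lem}

\begin{proof}
A cut-free proof of an atomic sequent uses only axioms and weakening, so the
two sides of the sequent meet. For the second claim let $\Gamma,\Delta$ be
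disjoint sets of atomic sentences. Take a structure on the closed terms in
which the members of $\Gamma$ are designated and those of $\Delta$ are not.
Any legal valuation over it refutes $\Gamma\Ra\Delta$.
\end{proof}

We shall present propositional calculi by tables.

\begin{defi}
A \emph{table} $M$ assigns two disjoint sets $T_g,F_g\subseteq\{0,1\}^r$ to
each of finitely many connectives $g$, where $r$ is the arity of $g$. For
$a\in\{0,1\}^r$ let
$\Theta_a=\{{\Ra p_i}\mid a_i=1\}\cup\{{p_i\Ra}\mid a_i=0\}$. The calculus
$G_M$ has the rules $\Theta_a/{\Ra g}$ for $a\in T_g$ and $\Theta_a/{g\Ra}$
for $a\in F_g$.

An \emph{$M$-valuation} is a map $v$ from all formulas, open or closed, to
$\{0,1\}$, such that $v(g(A_1,\dots,A_r))$ is $1$ if
$(v(A_1),\dots,v(A_r))\in T_g$ and is $0$ if this tuple is in $F_g$.
\end{defi}

The calculus $G_M$ is coherent. It treats every formula which is not headed
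by a connective of $M$ as a propositional variable, so the propositional
theory applies.

\begin{thm}[\cite{AL01,AL05}]\label{prop}
A sequent is provable in $G_M$ iff it has a cut-free proof in $G_M$, iff it
is true under every $M$-valuation.
\end{thm}

\section{Canonical systems with classical connectives}

We begin with a hypothesis under which the strong and the standard notions
coincide. Unlike simplicity in \cite{AZ}, it places no restriction on the
quantifier rules.

\begin{defi}
A connective $g$ is \emph{classical in $G$}, with truth function
$f:\{0,1\}^r\to\{0,1\}$, if each $a\in\{0,1\}^r$ satisfies the premises of
some rule of $G$ which introduces $g$ on the right if $f(a)=1$, and on the
left if $f(a)=0$. The calculus $G$ is \emph{Boolean} if it has a classical
connective with a non-monotone truth function, and one with a truth function
which is not affine over the two-element field. The two may be the same.
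\end{defi}

Thus a canonical calculus is Boolean if it contains the usual rules for
implication, or those for negation and conjunction.

\begin{thm}\label{boolean}
For a Boolean canonical calculus $G$, with quantifiers of any arities, the
following are equivalent:
\begin{enumerate}[\rm(1)]
\item $G$ is coherent.
\item $G$ admits strong cut-elimination.
\item $G$ admits standard cut-elimination.
\item $G$ is atomically consistent.
\end{enumerate}
If $k\in\{0,1\}$ for all its quantifiers, they are also equivalent to:
\begin{enumerate}[\rm(1)]
\setcounter{enumi}{4}
\item $G$ has a characteristic 2Nmatrix.
\item $G$ is sound for some Nmatrix.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{known} and Lemma \ref{atomic}, it only remains to derive (1)
from (4).

Let $M$ be the table of the two given truth functions. The rules of $G_M$ are
derivable in $G$. Indeed, take a rule of $G$ whose premises are satisfied by
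$a$, and apply it in the context $\{A_i\mid a_i=1\}\Ra\{A_i\mid a_i=0\}$. Its
premises are then weakenings of axioms, and cuts on the $A_i$ yield the rule
of $G_M$ for $a$. So $G$ proves every sequent which is true under all
$M$-valuations.

Suppose that $\Theta_1/{\Ra\Q}$ and $\Theta_2/{\Q\Ra}$ violate coherence. We
may assume that $\Theta_1$ and $\Theta_2$ are renamed apart and that their
constants belong to $L$. Their union has no function symbols, so it has a
model $\mathcal N$ with a finite domain $D$. Choose a surjection
$\delta:\{0,1\}^m\to D$, unary predicate symbols $q_1,\dots,q_m$, and two
further atomic sentences $q_\top,q_\bot$. For an $M$-valuation $v$ and a term
$t$ put
\[t^v=\delta\bigl(v(q_1(t)),\dots,v(q_m(t))\bigr).\]

By Post's completeness criterion \cite{Post}, a non-monotone function, a
non-affine function and the two constants generate all Boolean functions.
Hence there are formulas $\psi_1,\dots,\psi_n$, built from
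$q_\top,q_\bot$ and the $q_l(x_j)$ by the connectives of $M$, such that
\[v(\psi_i\{\vec t/\vec x\})=p_i^{\mathcal N}(t_1^v,\dots,t_k^v)\]
whenever $v(q_\top)=1$ and $v(q_\bot)=0$.

For each constant $c$ of $\Theta_1\cup\Theta_2$ choose $b^c$ with
$\delta(b^c)=c^{\mathcal N}$, and let
\[\Gamma=\{q_\top\}\cup\{q_l(c)\mid b^c_l=1\},\qquad
\Delta=\{q_\bot\}\cup\{q_l(c)\mid b^c_l=0\}.\]
Apply both rules to $\Q\vec x(\psi_1,\dots,\psi_n)$ in the context
$\Gamma\Ra\Delta$, with each constant standing for itself. If $v$ falsifies
the context, then $c^v=c^{\mathcal N}$ for all these constants. Since
$\mathcal N$ is a model of $\Theta_1\cup\Theta_2$, such a $v$ satisfies every
premise. All the premises are therefore provable in $G$, and a cut gives
$\Gamma\Ra\Delta$. So (4) fails.
\end{proof}

\section{Circuits and patterns}

In the last proof the connectives were used to define the situation in which
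two rules clash. We now study when a given table can do this. We work with
circuits, because we shall need to redirect arguments without identifying
gates.

\begin{defi}
A \emph{circuit} over $M$ is a finite sequence of nodes. Each node is a
\emph{variable}, a \emph{constant} $0$ or $1$, or a \emph{gate}. A gate
carries a connective $g$ of $M$ and a tuple of earlier nodes, its
\emph{arguments}. Different gates may have the same connective and arguments.

A \emph{run} assigns $0$ or $1$ to each node. Constants must get their own
values. A gate must get $1$ if the tuple of values of its arguments is in
$T_g$, and $0$ if it is in $F_g$. In these two cases the gate is
\emph{forced} in the run.
\end{defi}

Since $T_g\cap F_g=\emptyset$, a run on a set of nodes closed under arguments
extends to a run of the whole circuit. The same is true of $M$-valuations.
We use this freely.

\begin{defi}
A \emph{pattern} $\Pi$ consists of letters $p_1,\dots,p_n$, a set of
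propositional clauses over them, and a non-empty set of partial assignments
to them, the \emph{witnesses}.

A \emph{realization} of $\Pi$ over $M$ is a circuit with a node assigned to
each letter, such that every run satisfies the clauses and each witness
agrees with some run. It is \emph{determined} if for each witness there are
values of the variables such that every run with these values agrees with the
witness.
\end{defi}

\begin{defi}
Let $\Theta_\Pi$ contain the clauses of $\Pi$, with $p_i$ replaced by $p_i(y)$
for one fixed variable $y$. For each witness $\omega$ take a new constant
$c_\omega$. Add $\Ra p_i(c_\omega)$ to $\Theta_\Pi$ if $\omega(p_i)=1$, and
$p_i(c_\omega)\Ra$ if $\omega(p_i)=0$. The calculus $G_M[\Pi]$ extends $G_M$
by an $(n,1)$-ary quantifier $\Q$ with the two rules
\[\Theta_\Pi/{\Ra\Q}\qquad\text{and}\qquad\Theta_\Pi/{\Q\Ra}.\]
\end{defi}

If each witness extends to an assignment which satisfies the clauses, then
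$G_M[\Pi]$ is incoherent. Indeed, these assignments form the domain of a model
of two renamed copies of $\Theta_\Pi$.

\begin{prop}\label{bridge}
Let $M$ be a table and $\Pi$ a pattern.
\begin{enumerate}[\rm(1)]
\item If $\Pi$ has no realization over $M$, then $G_M[\Pi]$ admits
cut-elimination and has a characteristic 2Nmatrix.
\item If $\Pi$ has a determined realization over $M$, then $G_M[\Pi]$ is not
atomically consistent.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Regard $G_M$ as a coherent calculus in the language with $\Q$. By
Theorems \ref{known} and \ref{prop} it has both properties. So it suffices to
show that $G_M[\Pi]$ proves no more sequents than $G_M$.

Consider an application of a $\Q$-rule to $\Q x(\psi_1,\dots,\psi_n)$, with
eigenvariable $y$ and terms $t_\omega$, whose premises are provable in $G_M$.
We claim that its context is provable in $G_M$, so that the conclusion follows
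by weakening. Otherwise some $M$-valuation $v$ falsifies the context.

Build a circuit by decomposing the formulas $\psi_i\{y/x\}$, with one node for
each formula reached. A formula $A$ without free $y$ is a constant with value
$v(A)$. A formula with free $y$ is a gate if it is headed by a connective of
$M$, and a variable otherwise. Assign the node $\psi_i\{y/x\}$ to $p_i$.

Any run, together with the values of $v$ on all formulas without free $y$,
extends to an $M$-valuation. This valuation falsifies the context and
satisfies the premises, so the run satisfies the clauses of $\Pi$. Moreover
$A\mapsto v(A\{t_\omega/y\})$ is a run, and the premises for $c_\omega$ show
that it agrees with $\omega$. We have realized $\Pi$, a contradiction.

(2) Translate the nodes into formulas. The $l$-th variable becomes $q_l(x)$,
the constants become $q_\bot$ and $q_\top$, and a gate becomes its connective
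applied to the translations of its arguments. Let $\psi_i$ translate the node
of $p_i$. Put $q_\top$ in $\Gamma$ and $q_\bot$ in $\Delta$. Put
$q_l(c_\omega)$ in $\Gamma$ or in $\Delta$ according as the value of the
$l$-th variable chosen for $\omega$ is $1$ or $0$.

If an $M$-valuation $v$ falsifies $\Gamma\Ra\Delta$, then for each term $t$
its values on the translations, with $t$ for $x$, form a run. For
$t=c_\omega$ this run agrees with $\omega$. By Theorem \ref{prop}, the
premises of both rules for $\Q x(\psi_1,\dots,\psi_n)$ in the context
$\Gamma\Ra\Delta$ are provable. A cut gives $\Gamma\Ra\Delta$.
\end{proof}

\begin{exas}\label{ex}
Let $M$ be the table of a finite set of Boolean functions.
\begin{enumerate}[(1)]
\item Let $\Pi_{\neq}$ have the clauses $p_1,p_2\Ra$ and $\Ra p_1,p_2$, and
the witnesses $(0,1)$ and $(1,0)$. If all the functions are monotone, it has
no realization. The run with all variables $0$ would lie below both
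witnesses, and so give $(0,0)$.
\item Let $\Pi_{\leq}$ have the clause $p_1\Ra p_2$ and the witnesses
$(0,0),(0,1),(1,1)$. Its two rules are those of the counterexample in
\cite{AZ}. If all the functions are affine, it has no realization. The sum
modulo $2$ of runs for the three witnesses would be a run giving $(1,0)$.
\end{enumerate}
\end{exas}

With Proposition \ref{bridge}(1), these examples show that Theorem
\ref{boolean} is sharp.

\begin{cor}\label{sharp}
Let $M$ be the table of a finite set of Boolean functions. Coherence is
equivalent to standard cut-elimination for all canonical extensions of $G_M$
iff the set contains a non-monotone function and a non-affine function.
\end{cor}

\section{Standard cut-elimination for $k\in\{0,1\}$}

For non-deterministic tables, realizability is much more complicated. In this
section we construct one table for which it is undecidable.

\subsection{A fixed propositional calculus}

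We use the following form of Post's correspondence problem. There is a fixed
finite list of pairs of words $(\alpha_i,\beta_i)$ for which it is
$\Sigma^0_1$-complete to decide whether a given pair $(\alpha,\beta)$ has a
\emph{match}
\[\alpha\alpha_{i_1}\cdots\alpha_{i_m}=\beta\beta_{i_1}\cdots\beta_{i_m}
\qquad(m\geq0).\]
It is obtained by applying the reduction in \cite[Section 8.5]{HU} to a
universal machine, since only the starting pair there depends on the input.

We express this problem by clauses whose atoms are terms of an auxiliary
signature $\Omega$. The signature has a constant $o$, a unary symbol $\sharp$,
a unary symbol for each letter of the alphabet, and a binary symbol
$\langle\cdot,\cdot\rangle$. For a term $t$ and a word $\gamma$ define
$t\cdot\gamma$ by $t\cdot\varepsilon=t$ and
$t\cdot\gamma a=\sharp(a(t\cdot\gamma))$. Put $e=\sharp(o)$. Let $H$ consist of
the \emph{productions}
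\[\langle X,Y\rangle\Ra\langle X\cdot\alpha_i,Y\cdot\beta_i\rangle
\quad\text{(one for each $i$)},\qquad\langle X,X\rangle\Ra{}.\]
The \emph{start production} of $(\alpha,\beta)$ is
$\sigma=(\Ra\langle e\cdot\alpha,e\cdot\beta\rangle)$.

An \emph{instance} of a production replaces $X,Y$ by ground terms with head
symbol $\sharp$. We call $H\cup\{\sigma\}$ \emph{unsatisfiable} if no
assignment of truth values to ground terms satisfies all the instances. The
terms generated from $\sigma$ by the productions are exactly the terms
$\langle e\cdot\alpha\alpha_{i_1}\cdots\alpha_{i_m},
e\cdot\beta\beta_{i_1}\cdots\beta_{i_m}\rangle$. So $H\cup\{\sigma\}$ is
unsatisfiable iff $(\alpha,\beta)$ has a match.

For a production $\kappa$, let $\Sub(\kappa)$ be the set of all its subterms.
Write $\hd(t)$ for the head symbol of $t$, with $\hd(X)=\hd(Y)=\sharp$. By
construction,
\begin{equation}\label{heads}
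f(t_1,\dots,t_r)\in\Sub(\kappa)\quad\text{implies}\quad
\hd(t_l)\neq f\ \text{ for all }l.
\end{equation}

\begin{defi}
Fix a partition of a set $[N]$ into \emph{blocks} of pairwise different sizes,
each at least $4$. The blocks are named $B_*$, $B_\circ$, and $B_{h,l}$ for
$h\in\Omega$ and $0\leq l\leq\mathrm{arity}(h)$. A \emph{check set} is a
three-element subset of $[N]$ which lies in no block. A \emph{mode} is a block
or a check set. For $z\in\{0,1\}^N$ let $Z(z)=\{i\mid z_i=0\}$.
\end{defi}

Every mode has at least three elements, and two different modes share at most
two. In particular no mode contains another.

\begin{defi}\label{table}
The table $M$ has the following connectives:
\begin{enumerate}[$\bullet$]
\item $\hat f(z;u_1,\dots,u_r)$ for each $f\in\Omega$ of arity $r$;
\item $\nil(z)$;
\item $\hat\kappa(z;w,(u_t)_{t\in\Sub(\kappa)})$ for each $\kappa\in H$.
\end{enumerate}
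Here $z=(z_1,\dots,z_N)$ are the \emph{control} arguments and the others are
\emph{data} arguments. All arguments are called \emph{essential}, except the
control arguments of the connectives $\hat f$ at the positions in $B_*$.

A tuple is in $T_g$ iff all its essential entries are $1$. It is in $F_g$ iff
$Z(z)$ is a mode and the following condition holds.
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l}
$Z(z)$ & $g=\hat f$ & $g=\nil$ & $g=\hat\kappa$\\\hline
check set & all $u_l=0$ & always & $w=0$ and all $u_t=0$\\
$B_*$ & never & always & $w=0$ and all $u_t=1$\\
$B_{h,0}$ & $h=f$ & always & $w=0$, and $u_t=0$ if $\hd(t)=h$\\
$B_{h,l}$, $l\geq1$ & $h=f$, $u_l=0$ & always &
 $w=0$, and $u_t\leq u_{t_l}$ if $t=h(t_1,\dots,t_r)$\\
$B_\circ$ & never & never & $w=0$, or $t\mapsto u_t$ falsifies $\kappa$
\end{tabular}
\end{center}
For a start production $\sigma$ we define a set $F_{\hat\sigma}$ by the last
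column too, although $\hat\sigma$ is not a connective of $M$.
\end{defi}

A tuple in $F_g$ has a $0$ at an essential control position. Hence
$T_g\cap F_g=\emptyset$, and $M$ is a table. It does not depend on $\sigma$.

The intention is that gates $\hat f$ build ground terms, and that a chain of
gates $\hat\kappa$, starting from $\nil$, lists instances of productions. The
modes $B_{h,l}$ check that the nodes $u_t$ have the shape which $\kappa$
prescribes. In the mode $B_\circ$ the end of the chain can be $1$ only if all
the listed instances are true. The remaining modes prevent other uses of the
gates.

\begin{defi}\label{cert}
A \emph{certificate} for $\sigma$ is a circuit over $M$ whose variables are
$z_1,\dots,z_N$, with distinguished nodes $w$ and $u_t$ for
$t\in\Sub(\sigma)$, such that in every run:
\begin{enumerate}[(a)]
\item if $Z(z)=\emptyset$, then $w$ and all the $u_t$ are $1$;
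\item if $Z(z)$ is a mode, then $(z;w,(u_t))\in F_{\hat\sigma}$.
\end{enumerate}
\end{defi}

\begin{prop}\label{simulation}
A start production $\sigma$ has a certificate iff $H\cup\{\sigma\}$ is
unsatisfiable.
\end{prop}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

\subsection{Undecidability}

Conditions (a) and (b) can be written as clauses. But a certificate requires
the $z_i$ to be variables, whereas a realization may assign arbitrary nodes to
the letters. We therefore use many letters, and impose conditions which ensure
that some $N$ of them can be treated as independent variables.

\begin{defi}
Let $K=N(2N+1)$. The pattern $\Pi_\sigma$ has, for each $a\in[K]$, a
\emph{group} of six \emph{basic} letters
$s^a_1,s^a_2,s^a_3,r^a_{12},r^a_{13},r^a_{23}$, where $r^a_{ji}$ means
$r^a_{ij}$. For each $N$-tuple $\mu$ of basic letters it has further letters
$w^\mu$ and $u^\mu_t$ for $t\in\Sub(\sigma)$. Its clauses express the following
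conditions.
\begin{enumerate}
\item[(C1)] For $i\neq j$, the number of zeros among $s^a_i,s^a_j,r^a_{ij}$ is
not exactly one.
\item[(C2)] For each $\mu$, the values of $(\mu;w^\mu,(u^\mu_t))$ satisfy (a)
and (b) of Definition \ref{cert}.
\end{enumerate}
There is a witness $\omega_{a,h}$ for each $a\in[K]$ and $h\in[3]$. It gives
$0$ to $s^a_h$ and to the two letters $r^a_{hj}$, gives $1$ to all other basic
letters, and is undefined elsewhere.
\end{defi}

\begin{prop}\label{extraction}
If $\sigma$ has a certificate, then $\Pi_\sigma$ has a determined realization
over $M$. If $\Pi_\sigma$ has any realization over $M$, then $\sigma$ has a
certificate.
\end{prop}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
There is a coherent propositional canonical calculus $G_M$ with the following
property. From a pair of words $(\alpha,\beta)$ one can compute an incoherent
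canonical calculus $G$, which extends $G_M$ by two rules for one $(n,1)$-ary
quantifier, such that the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $(\alpha,\beta)$ has no match.
\item $G$ admits standard cut-elimination.
\item $G$ has a characteristic 2Nmatrix.
\item $G$ is sound for some Nmatrix.
\item $G$ is atomically consistent.
\end{enumerate}
Hence each of {\rm(2)--(5)} is a $\Pi^0_1$-hard property of canonical calculi
with $k\in\{0,1\}$, and none of them is recursively enumerable.
\end{thm}

\begin{proof}
Let $\sigma$ be the start production of $(\alpha,\beta)$ and let
$G=G_M[\Pi_\sigma]$. Every witness satisfies (C1). It extends to an assignment
satisfying (C2), since the condition in the last column of Definition
\ref{table} can be met in every mode. So $G$ is incoherent.

If there is no match, then $\Pi_\sigma$ has no realization, by Propositions
\ref{simulation} and \ref{extraction}. Proposition \ref{bridge}(1) gives (2)
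and (3). Clearly (3) implies (4), and by Lemma \ref{atomic} each of (2) and
(4) implies (5). If there is a match, then the same two propositions give a
determined realization, and (5) fails by Proposition \ref{bridge}(2).
\end{proof}

\begin{cor}
The class of canonical calculi with $k\in\{0,1\}$ for which coherence is
equivalent to standard cut-elimination is undecidable. Every decidable
subclass omits infinitely many of its members.
\end{cor}

\begin{proof}
The calculus $G$ of Theorem \ref{main} is incoherent, so it belongs to the
class iff $(\alpha,\beta)$ has a match. A decidable subclass omitting only
finitely many members would make the whole class decidable.
\end{proof}

\noindent\textbf{Remark.} The arity in Theorem \ref{main} cannot be lowered.
For $k=0$ cut-elimination is equivalent to coherence \cite{AL01}, and so is
decidable.

\section{Canonical systems with $k=2$}

For $k\in\{0,1\}$ the existence of a \emph{strongly} characteristic 2Nmatrix
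is decidable, by Theorem \ref{known}. We show that this ends at $k=2$.

Consider sentences $\varphi=\forall\vec x\,\exists\vec y\,\chi$, where $\chi$
is quantifier-free, has only binary predicate symbols $p_1,\dots,p_n$, and has
no equality, constants or function symbols. Their unsatisfiability problem is
$\Sigma^0_1$-complete; this follows from Sur\'anyi's reduction class
$\forall^3\exists$ (see \cite{BGG}). Let $\Theta_\varphi$ be a clause form of
$\neg\chi$ with constants in place of $\vec x$. Let $G_\varphi$ have a single
$(n+2,2)$-ary quantifier $\C$, with the rules
\begin{gather*}
\Theta_\varphi/{\C\Ra},\qquad
\{{\Ra p_{n+1}(c,c)}\,;\ {\Ra p_{n+2}(c,c)}\}/{\C\Ra},\\
\{{p_{n+1}(c,c)\Ra}\,;\ {p_{n+2}(c,c)\Ra}\}/{\C\Ra}.
\end{gather*}
It is coherent, since it has no right rules. Let $G'_\varphi$ extend it by the
two $\Q$-rules of the pattern $\Pi_{\neq}$ from Examples \ref{ex}.

\begin{thm}\label{binary}
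The following are equivalent:
\begin{enumerate}[\rm(1)]
\item $\varphi$ is unsatisfiable.
\item $G_\varphi$ has a strongly characteristic 2Nmatrix.
\item $G'_\varphi$ admits standard cut-elimination.
\end{enumerate}
\end{thm}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

Together with Theorem \ref{main} this gives the following.

\begin{cor}
For canonical calculi with $k\leq2$, the existence of a strongly
characteristic 2Nmatrix is undecidable, even among coherent calculi. Neither
standard cut-elimination nor its failure is recursively enumerable.
\end{cor}

\section{Summary and further research}

For Boolean calculi, the correspondence of \cite{AZ} holds with the standard
notions in place of the strong ones, and its proof-theoretic part holds for
all $k$. For arbitrary canonical calculi the two forms of cut-elimination
behave differently as soon as one variable can be bound: the strong form is
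decidable and the standard form is not. So the question of \cite{AZ} has no
answer in the form of an effective criterion.

We have not determined the exact degree of standard cut-elimination. It is a
$\Pi^0_2$ property by definition. We have shown that it is $\Pi^0_1$-hard for
$k\leq1$, and also $\Sigma^0_1$-hard for $k\leq2$. We do not know whether it
is in $\Pi^0_1$ for $k\leq1$, or whether it is $\Pi^0_2$-complete for some
$k$. It would also be interesting to extend Corollary \ref{sharp} to
non-deterministic tables.

\appendix
\section{Proofs of selected propositions}\label{app}

In the first three subsections, all circuits are over the table $M$ of
Definition \ref{table}.

\subsection{Two lemmas}

A node \emph{can vanish} if it is $0$ in some run. For a gate $x$, let
$P(x)\subseteq[N]$ be the set of control positions whose arguments can vanish.
Call $x$ \emph{flexible} if $P(x)$ is contained in no mode.

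Call $x$ \emph{redundant} if there is $y$, either an earlier node or the
constant $1$, which has the same value as $x$ in every run in which $x$ is
forced. It is then always permissible to give $x$ the value of $y$. We may
\emph{delete} $x$ and redirect all its uses to $y$. The new circuit has fewer
gates, and its runs correspond exactly to the old runs in which $x$ and $y$
agree.

\begin{lem}\label{redundant}
A gate $x$ is redundant in each of the following cases:
\begin{enumerate}[\rm(1)]
\item $x$ is not flexible.
\item There is a node $y$ such that each essential argument of $x$ is $y$ or a
constant $1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $P(x)$ lie in the mode $Z$. If $x$ is never forced to $0$, use the
constant $1$. Otherwise, whenever $x$ is forced to $0$, the zero set of its
control is a mode contained in $Z$, and so equals $Z$. Then $Z$ contains an
essential position. The argument at this position is $0$ when $x$ is forced to
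$0$, and $1$ when $x$ is forced to $1$.

(2) If all essential arguments are constants $1$, use the constant $1$.
Otherwise the argument tuple is in $T_g$ exactly when $y$ is $1$, so use $y$.
\end{proof}

\begin{lem}\label{rigid}
Let $P_1,\dots,P_N$ be subsets of $[N]$ whose union is contained in no mode.
Suppose that $P_i\cup P_j\cup P_l$ is a mode for every check set $\{i,j,l\}$.
Then $P_i=\{\pi(i)\}$ for a permutation $\pi$ which maps each block onto
itself.
\end{lem}

\begin{proof}
Let $j,l$ lie in different blocks. For each $i\notin\{j,l\}$ the set
$P_i\cup P_j\cup P_l$ is a mode. If $|P_j\cup P_l|\geq3$, all these modes
coincide, contrary to the first hypothesis. So $|P_j\cup P_l|\leq2$. Since
modes have at least three elements, $P_i\not\subseteq P_j\cup P_l$.

Given any $i\neq j$, we can choose $l\neq i$ outside the block of $j$. Hence
$P_i\not\subseteq P_j$. Thus the sets are non-empty and distinct, and
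$|P_j|<|P_j\cup P_l|\leq2$. So $P_i=\{\pi(i)\}$ for a permutation $\pi$.

The modes of size three are the check sets. So $\pi$ permutes the check sets,
and therefore also permutes the triples which lie in a block. Two elements are
in the same block iff they belong to such a triple. Hence $\pi$ permutes the
blocks, and it fixes each of them because their sizes differ.
\end{proof}

\subsection{Proof of Proposition \ref{simulation}}

For $Z\subseteq[N]$, a \emph{$Z$-run} is a run with $Z(z)=Z$.

Suppose that $H\cup\{\sigma\}$ is unsatisfiable. Then finitely many instances
$\kappa_1\theta_1,\dots,\kappa_{m-1}\theta_{m-1}$ of productions in $H$ are
unsatisfiable together with $\sigma$. For each ground subterm
$t=f(t_1,\dots,t_r)$ of these instances or of $\sigma$, take one gate
$[t]=\hat f(z;[t_1],\dots,[t_r])$. Put
\[w_1=\nil(z),\qquad
w_{j+1}=\hat\kappa_j\bigl(z;w_j,([t\theta_j])_{t\in\Sub(\kappa_j)}\bigr).\]
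Distinguish $w=w_m$ and $u_t=[t]$ for $t\in\Sub(\sigma)$.

In an $\emptyset$-run all nodes are $1$, which gives (a). For (b), the
definition of $M$ gives the following facts about $Z$-runs.
\begin{enumerate}[$\bullet$]
\item If $Z$ is a check set, all $[t]$ are $0$.
\item If $Z=B_*$, all $[t]$ are $1$.
\item If $Z=B_{h,0}$, then $[t]=0$ whenever $\hd(t)=h$.
\item If $Z=B_{h,l}$ with $l\geq1$, then $[t]\leq[t_l]$ whenever
$t=h(t_1,\dots,t_r)$.
\end{enumerate}
In these cases all $w_j$ are $0$, by induction on $j$, and (b) follows.
Finally consider a $B_\circ$-run with $w_m=1$. Then all $w_j$ are $1$, and the
values of the gates $[t]$ satisfy every $\kappa_j\theta_j$. So they falsify
$\sigma$, as (b) requires.

For the converse, take a certificate with the least number of gates. Deleting
a redundant gate preserves (a) and (b), so no gate is redundant.

We use two observations. First, if a gate has the same value in all $Z$-runs,
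then it is forced in all of them. Otherwise we could change its value, keep
the variables and the earlier nodes, and extend to a run. Second, there is a
\emph{least} $Z$-run, in which each gate is the conjunction of its essential
arguments. In it a node is the conjunction of the variables and constants
which are reached from it through essential arguments.

\medskip\noindent\emph{Step 1: the controls.}
Call a node \emph{proper} if it is $1$ in all $\emptyset$-runs and $0$ in all
$Z$-runs with $Z$ a check set. The distinguished nodes are proper. We claim:
\begin{quote}
Every proper node is a gate. Its control tuple is obtained from $z$ by a
permutation which preserves each block, and its data arguments are proper.
\end{quote}

Let $x$ be proper. It is clearly neither a constant nor a variable. Let $P_i$
be the set of its control positions whose arguments are $0$ in the least
$\{i\}$-run. For non-empty $Z$, the zero set of the control of $x$ in the
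least $Z$-run is $\bigcup_{i\in Z}P_i$. Also $P(x)=\bigcup_{i\in[N]}P_i$. The
gate $x$ is flexible by Lemma \ref{redundant}(1), and it is forced to $0$ when
$Z$ is a check set. So Lemma \ref{rigid} gives $P_i=\{\pi(i)\}$.

Let $y$ be the argument of $x$ at position $\pi(i)$. The only variables and
constants reached from $y$ through essential arguments are $z_i$, which is
reached, and constants $1$. If $y$ were a gate, the earliest gate so reached,
$y$ included, would be redundant by Lemma \ref{redundant}(2). Hence $y=z_i$.

It follows that the zero set of the control of $x$ is a check set whenever
$Z(z)$ is. Since $x$ is then forced to $0$, its data arguments are $0$. In
$\emptyset$-runs $x$ is forced to $1$, so its data arguments are $1$. This
proves the claim.

The variables and the proper nodes form a set closed under arguments, so we
may discard all other nodes. Now in a $B$-run, where $B$ is a block, the
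control of every gate has zero set $B$. Call a gate with connective $\hat f$ a
\emph{term gate} with \emph{label} $f$, and the other gates \emph{chain
gates}.

\medskip\noindent\emph{Step 2: the chain.}
A \emph{stage} consists of a production $\kappa$ and nodes $w$, $u_t$ for
$t\in\Sub(\kappa)$, such that $(z;w,(u_t))\in F_{\hat\kappa}$ in all $B$-runs,
for all blocks $B\neq B_\circ$. The distinguished nodes form a stage for
$\sigma$.

The node $w$ of a stage is $0$ in all these runs, and so it is forced to $0$
in them. A term gate is never forced to $0$ in a $B_*$-run. Hence $w$ is
either a $\nil$-gate, or a $\hat\kappa'$-gate whose data arguments form a stage
for $\kappa'$. Repeating this, we obtain stages for productions
$\kappa_1,\dots,\kappa_m$, with $w$-nodes $w_1,\dots,w_m$. The last stage is
the distinguished one, so $\kappa_m=\sigma$. The node $w_1$ is a $\nil$-gate,
and $w_{j+1}$ is a $\hat\kappa_j$-gate whose data arguments are the nodes of
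the $j$-th stage.

\medskip\noindent\emph{Step 3: the terms.}
Call a term gate \emph{pure} if all nodes reached from it through data
arguments are term gates. In the least $B_*$-run all chain gates are $0$, and
so are all term gates which are not pure. The nodes $u_t$ of a stage are $1$
in this run, so they are pure.

Let $u$ be a pure gate with label $f$ of arity $r$, and let $l\in[r]$. The
\emph{$l$-path} of $u$ starts at $u$, follows $l$-th data arguments, and ends
at the first gate whose label is not $f$. Call this last gate $u^l$. Define a
ground term $\nu(u)$ recursively by
\[\nu(u)=f(\nu(u^1),\dots,\nu(u^r)).\]

Fix a stage for $\kappa$, and let $t\in\Sub(\kappa)$ and $f=\hd(t)$. The gate
$u_t$ is $0$ in all $B_{f,0}$-runs. A term gate with a different label is not
forced in these runs, so $u_t$ has label $f$.

Next let $t=f(t_1,\dots,t_r)$ and $l\in[r]$. Set $Z(z)=B_{f,l}$. Give $1$ to
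the gates on the $l$-path of $u_t$, and $0$ to all other pure gates. No gate
is forced to $1$ in this mode. Each gate on the path with label $f$ has its
$l$-th data argument on the path, so no gate on the path is forced to $0$.
Hence this assignment extends to a run. In it $u_t\leq u_{t_l}$, so $u_{t_l}$
lies on the path. Its label is $\hd(t_l)$, which is not $f$ by \eqref{heads}.
Therefore $u_{t_l}=(u_t)^l$.

For each variable $X$ of $\kappa$ put $\theta(X)=\nu(u_X)$, a term with head
$\sharp$. Induction on $t$ now gives $\nu(u_t)=t\theta$ for all
$t\in\Sub(\kappa)$.

\medskip\noindent\emph{Step 4: unsatisfiability.}
Suppose that an assignment $\tau$ to ground terms satisfies all instances of
$H\cup\{\sigma\}$. Set $Z(z)=B_\circ$. Give each pure gate $u$ the value
$\tau(\nu(u))$, and give $1$ to $w_1,\dots,w_m$. Term gates and $\nil$-gates
are not forced in this mode. By Step 3, the values of the nodes $u_t$ of each
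stage satisfy its production. So the tuple of the $j$-th stage is not in
$F_{\hat\kappa_j}$. For $j<m$ this shows that $w_{j+1}$ may be $1$, so the
assignment extends to a run. For $j=m$ it contradicts (b). \qed

\subsection{Proof of Proposition \ref{extraction}}

Suppose that $\sigma$ has a certificate. Let the $s^a_i$ be distinct
variables. Let $r^a_{ij}$, for $i<j$, be a $\nil$-gate with $s^a_i$ at the
positions in $B_*$, with $s^a_j$ at the positions in $B_{o,0}$, and with the
constant $1$ elsewhere. Unless $s^a_i$ and $s^a_j$ are both $0$, this gate is
forced to equal their conjunction. So (C1) holds, and the values which a
witness gives to the variables force all its other values. For each $\mu$ add
a copy of the certificate with the nodes of $\mu$ in place of $z$. This gives
(C2), and we have a determined realization.

Conversely, take a realization with the least number of gates. Fix a run
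$\rho_{a,h}$ for each witness $\omega_{a,h}$.

\medskip\noindent\emph{Step 1: a flexible gate in each group.}
On the fixed runs, the basic letters have pairwise different, non-constant
sequences of values. So their nodes are distinct and are not constants. Let
$y_a$ be the last of the six nodes of group $a$.

In each fixed run, changing the value of any one node of the group, and
keeping the other five, violates (C1). To see this, note that a triple
$(s^a_i,s^a_j,r^a_{ij})$ has the values $(1,1,1)$, $(0,1,0)$ or $(1,0,0)$.
Changing $r^a_{ij}$ leaves exactly one zero. So does changing $s^a_i$ from $0$
to $1$. If $s^a_i=1$, choose $j\neq i$ with $s^a_j=1$; the triple is then
$(1,1,1)$, and changing $s^a_i$ gives exactly one zero.

If $y_a$ were a variable, or a gate not forced in one of the fixed runs, we
could change it, keep all earlier nodes, and extend to a run. Hence $y_a$ is a
gate which is forced in every fixed run. If it were redundant, deleting it
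would preserve the clauses and all the fixed runs, contrary to minimality. By
Lemma \ref{redundant}(1), $y_a$ is flexible.

\medskip\noindent\emph{Step 2: closures.}
Let $Y=\{y_1,\dots,y_K\}$. For $Y'\subseteq Y$, let $\cl(Y')$ be the least set
of nodes which contains $Y'$ and the constants $1$, and contains a gate
whenever it contains all its essential arguments. A run which is $1$ on $Y'$
is $1$ on $\cl(Y')$. We claim that for each node $p$ which can vanish there is
$d(p)\in[K]$ with
\[p\notin\cl(Y\setminus\{y_{d(p)}\}).\]

We use induction on $p$. If $p=y_d$, take $d(p)=d$; one of the runs
$\rho_{d,h}$ gives $0$ to $y_d$ and $1$ to the rest of $Y$. If $p$ is a
variable or a constant $0$, any index will do. If $p$ is a gate outside $Y$,
then some essential argument $p'$ of $p$ can vanish, and we take $d(p)=d(p')$.

\medskip\noindent\emph{Step 3: an independent set.}
Form a graph on $[K]$ as follows. For each $a$, and each control argument $p$
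of $y_a$ which can vanish, join $a$ to $d(p)$ unless $d(p)=a$. Any $m$
vertices span at most $Nm$ edges, so every subgraph has a vertex of degree at
most $2N$. The graph is therefore $(2N+1)$-colourable. As $K=N(2N+1)$, it has
an independent set $I$ of size $N$. Put $U=\cl(\{y_a\mid a\in I\})$.

Let $a\in I$, and let $p$ be a control argument of $y_a$ which can vanish. We
claim that $p\notin U$. If $d(p)\neq a$, then $d(p)\notin I$ and Step 2
applies. If $d(p)=a$, it applies as well: $p$ precedes $y_a$, so adding $y_a$
to a set cannot bring $p$ into its closure.

\medskip\noindent\emph{Step 4: the certificate.}
Turn every node outside $U$ into a constant $0$. Turn the nodes $y_a$,
$a\in I$, into variables $z_1,\dots,z_N$. These are the only variables of the
new circuit, since the old ones lie outside $U$.

Every run of the new circuit is a run of the old one. Indeed, an old gate
outside $U$ has an essential argument outside $U$, so it is not forced to $1$.
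For $a\in I$, the zero set of the control of $y_a$ contains $P(y_a)$, by Step
3. Since $y_a$ is flexible, this zero set is not a mode and is not contained
in $B_*$. So the argument tuple of $y_a$ is in neither $F_g$ nor $T_g$, and
both values are allowed. All other nodes are unchanged.

Let $\mu$ be the tuple of the letters of $z_1,\dots,z_N$. By (C2), the new
circuit with the nodes of $w^\mu$ and $u^\mu_t$ is a certificate for $\sigma$.
\qed

\subsection{Proof of Theorem \ref{binary}}

Call a formula headed by $\C$ a \emph{$\C$-formula}.

\medskip\noindent\emph{Suppose that $\varphi$ is unsatisfiable.}
We first show that $A\Ra$ has a cut-free proof in $G_\varphi$ for every
$A=\C xy(\psi_1,\dots,\psi_{n+2})$. Suppose not. Enumerate all assignments of
variables to the constants of $\Theta_\varphi$, and build an increasing chain
of sequents without cut-free proofs, starting from $A\Ra$. At each step apply
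the first rule to $A$, with the current sequent as context, the next
assignment, and fresh eigenvariables. The conclusion is the current sequent.
So some premise has no cut-free proof, and we take it as the next sequent.

The two sides of the union of the chain are disjoint. On the set of variables,
let $p_i(a,b)$ hold iff $\psi_i\{a/x,b/y\}$ is on the left side. Whatever
values the constants receive, some clause of $\Theta_\varphi$ fails in this
structure. So the structure satisfies $\varphi$, a contradiction.

Call a map from formulas to $\{0,1\}$ \emph{good} if it gives $0$ to all
$\C$-formulas. The sequents provable in $G_\varphi$ are true under all good
maps. Conversely, a sequent true under all good maps has a $\C$-formula on the
left or a formula on both sides, so it has a cut-free proof. This also holds
in the language with $\Q$.

For (2), take $\tilde\C[E]=\{0\}$ for all $E$. Strong soundness is immediate.
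Let $\Sss$ be closed under substitution, and let $\Gamma\Ra\Delta$ be
underivable from $\Sss$. Using cut, extend $(\Gamma,\Delta)$ to a partition
$(\Gamma',\Delta')$ of all formulas, no finite part of which is derivable from
$\Sss$. All $\C$-formulas lie in $\Delta'$. Take the structure on the set of
all terms whose true atoms are those in $\Gamma'$. Under any assignment of
terms to the variables, a formula has value $1$ iff the corresponding instance
is in $\Gamma'$. So $\Sss$ is valid in this structure and $\Gamma\Ra\Delta$ is
not.

For (3), consider an application of a $\Q$-rule to $\Q x(\psi_1,\psi_2)$, with
eigenvariable $y$, whose premises are provable in $G_\varphi$. Suppose that a
good map $v$ falsifies the context. By the premises for the two witnesses, each
$\psi_i$ has an instance with value $0$ and an instance with value $1$. So it
contains $x$ free and is not a $\C$-formula. Change $v$ by giving $1$ to
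$\psi_1\{y/x\}$ and $\psi_2\{y/x\}$. The new map is good and falsifies the
premise for $p_1,p_2\Ra$, a contradiction. Thus the context is provable in
$G_\varphi$. So $G'_\varphi$ proves only sequents which are provable in
$G_\varphi$, and these have cut-free proofs.

\medskip\noindent\emph{Suppose that $\varphi$ has a model}, with domain $D$.
In classical structures, read $\C xy(\psi_1,\dots,\psi_{n+2})$ as follows: the
relations defined by $\psi_1,\dots,\psi_n$ satisfy $\varphi$, and at each pair
$(a,a)$ exactly one of $\psi_{n+1},\psi_{n+2}$ holds. Under this reading the
rules of $G_\varphi$ preserve validity in every structure. Let
$A=\C xy(p_1(x,y),\dots,p_{n+2}(x,y))$.

Define two structures $\mathcal B$ and $\mathcal B'$ on $D\times[3]$. In both,
$p_1,\dots,p_n$ are evaluated in the given model on the first coordinates. So
both satisfy $\varphi$, which has no equality. The pair of values of
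$(p_{n+1},p_{n+2})$ depends only on the second coordinates $(i,j)$, and takes
all four possible values on the six pairs with $i\neq j$. In $\mathcal B$ it
is $(1,0)$ for $i=j=1$ and $(0,1)$ for $i=j\neq1$. In $\mathcal B'$ it is
$(1,1)$ whenever $i=j$. Then $p_1,\dots,p_{n+2}$ have the same distribution
$E$ in the two structures, and $A$ is true in $\mathcal B$.

Suppose that (2) holds. The second rule gives
$A,p_{n+1}(c,c),p_{n+2}(c,c)\Ra$. By soundness over $\mathcal B'$ we get
$\tilde\C[E]=\{0\}$. Take clauses stating that no pair has a tuple of values
outside $E$, and that each tuple in $E$ is taken at its own pair of constants.
Let $\Sss$ be their closure under substitution. In the 2Nmatrix, $A\Ra$ follows
from $\Sss$. But $\Sss$ is valid in an expansion of $\mathcal B$, where $A$ is
true under our reading. So $A\Ra$ is not derivable from $\Sss$, a
contradiction.

Finally, the sequent
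\[A,\ p_{n+1}(c,c),\ p_{n+2}(d,d)\ \Ra\ p_{n+2}(c,c),\ p_{n+1}(d,d)\]
is false in $\mathcal B$ for suitable values of $c$ and $d$. So it is not
provable in $G_\varphi$. As it does not contain $\Q$, it has no cut-free proof
in $G'_\varphi$. Take it as the context of both $\Q$-rules for
$\Q x(p_{n+1}(x,x),p_{n+2}(x,x))$, with $c,d$ for the two witnesses. The
premises for the witnesses are weakenings of axioms. The other two premises
follow from axioms by the second and third rules of $G_\varphi$. A cut proves
the sequent in $G'_\varphi$, so (3) fails. \qed

\end{document}
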